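\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{The regularized free fall and Kepler problem\\
Floer homology, heat flow homology, and all flow lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frauenfelder and Weber computed, modulo two, the heat flow homology of
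the non-local functional that regularizes the free fall. They proposed
to construct its Hamiltonian counterpart, a non-local Floer homology,
and to compare the two by an adiabatic limit.

We carry this out over the integers, in every dimension, and for
twisted loops. For three natural metrics and every value of the
adiabatic parameter we classify all Floer cylinders. They are regular
without any perturbation and correspond bijectively to the heat flow
lines, for which we give a closed formula. The two chain complexes are
isomorphic and their homology is a single copy of $\Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

A body falling along a line towards an attracting center hits it in
finite time, so it can move periodically only if it is allowed to
rebound. Barutello, Ortega, and Verzini~\cite{BOV21} found a variational
principle for periodic motions with collisions. For the unforced Kepler
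problem their functional and its Legendre transform, introduced by
Frauenfelder and Weber~\cite{FW21}, are
\[
 \Bb(q)=2\norm{q}^2\norm{\dot q}^2+\frac1{\norm{q}^2},\qquad
 \Aa(x,y)=\inner{y}{\dot x}-\frac{\norm{y}^2-8}{8\norm{x}^2}.
\]
Both are non-local, since $\norm{\cdot}$ is the $L^2$ norm of the whole
loop.

For real valued loops Frauenfelder and Weber~\cite{FW22} proved that the
cascade Morse homology of $\Bb$ with $\Z_2$ coefficients, defined by a
non-local heat flow, is $\Z_2$ in degree $1$ and zero otherwise. Their
argument finds the parity of the number of rigid flow lines. They left
open integer coefficients, a direct construction of the flow lines, and
the comparison with a Conley pair. As parts III and IV of their project
they announced the Floer homology of $\Aa$ and its comparison with heat
flow homology by an adiabatic limit, following Salamon and
Weber~\cite{SW06}. The closest results on the Hamiltonian side known to
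us are the index computation in~\cite{FW21}, the abstract compactness
theorem in~\cite{AFS19}, and the recent Fredholm theorem~\cite{FW26b}
for the planar systems of~\cite{FW26a}. None of them constructs this
Floer homology. In this article we settle all the questions just listed.

\medskip
Fix $n\ge1$ and $\Theta\in\mathrm O(n)$. A \textbf{loop} is a map
$q\colon\R\to\R^n$ with $q(t+1)=\Theta q(t)$. Norms are taken over
$[0,1]$, and $W^{1,2}_\times$ is the space of non-zero $W^{1,2}$ loops.
The setting of~\cite{FW22} is $n=1$, $\Theta=1$. The planar Kepler
problem is $n=2$, $\Theta=\pm1$.

The \textbf{heat equation} is the downward gradient equation of $\Bb$
for the metric $4\norm q^2\inner\cdot\cdot$. The \textbf{Floer equation}
is that of $\Aa$ for one of the following metrics. Here $\eps>0$ is
arbitrary and $(\xi,\eta)$ is a tangent vector at $(x,y)$.
\begin{itemize}
\item[(I)] $\norm\xi^2+\eps^2\norm\eta^2$. For $\eps=1$ this is the
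 $L^2$ metric used in~\cite{FW26b}.
\item[(II)] $4\norm x^2\norm\xi^2+\eps^2\norm\eta^2/(4\norm x^2)$, built
 from the heat flow metric and its dual.
\item[(III)] As (II), with $\eta$ replaced by the vertical part of
 $(\xi,\eta)$ for the Levi-Civita connection of the heat flow metric.
 This is the analogue of the metric in~\cite{SW06}.
\end{itemize}
A \textbf{flow line} is a smooth solution, defined for all $s\in\R$,
whose action stays in a compact subset of $(0,\infty)$. Flow lines of
$\Aa$ are called \textbf{Floer cylinders}. All critical values are
positive, so every solution connecting critical points is a flow line.

\begin{theoremABC}\label{thm:A}
For all $n$, $\Theta$, $\eps>0$, and each of the metrics
\textup{(I)--(III)}, the unperturbed heat and Floer equations define
cascade complexes over $\Z$. These are isomorphic as graded, action
filtered complexes. With $\nu=\dim\ker(\Theta-1)$ and $c_1$ the lowest
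critical value,
\[
 \mathrm{HF}_*(\Aa;\Z)\cong\mathrm{HM}_*(\Bb;\Z)\cong
 \mathrm H_*\bigl(W^{1,2}_\times,\{\Bb<c_1\};\Z\bigr)\cong
 \begin{cases}\Z&*=\nu,\\0&\text{else.}\end{cases}
\]
\end{theoremABC}
\begin{proof}
Propositions~\ref{prop:complex} and~\ref{prop:pair}.
\end{proof}

Theorem~\ref{thm:A} rests on a classification of all flow lines. Let
$E_0$ be the space of constant loops and $\omega_0=0$. Let
$\omega_1^2<\omega_2^2<\cdots$ be the positive eigenvalues of $-\p_t^2$,
with $\omega_j>0$ and eigenspaces $E_j$. Write $q_j$ for the
$E_j$-component of $q$, and put
\[
 E_{[l,k]}=E_l\oplus\dots\oplus E_k,\qquad
 P_{k,l}=\{v\in E_{[l,k]}\mid\norm{v_l}=1,\ v_k\ne0\}.
\]
The critical set of either functional consists of one sphere $C_k$ for
each $k\ge1$, which we identify with a round sphere in $E_k$. Let
$\Mm_{k,l}$ be the space of parametrized flow lines from $C_k$ to $C_l$.

\begin{theoremABC}\label{thm:B}
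Consider the heat equation or any of the Floer equations above. Every
non-constant flow line lies in some $\Mm_{k,l}$ with $k>l\ge1$, and its
linearized operator is surjective. There are explicit rates
$0=\kappa_l<\dots<\kappa_k$ such that
\begin{equation}\label{eq:Gamma}
 \Gamma\colon\Mm_{k,l}\to P_{k,l},\qquad
 \Gamma(u)=\sum_{j=l}^k\lim_{s\to\infty}
 e^{\kappa_js}\frac{x_j(s)}{\norm{x(s)}},
\end{equation}
is a diffeomorphism. Here $u=x$ for the heat equation and $u=(x,y)$ for
the Floer equation. If $\Gamma(u)=v$, then the limits of $x$ at
$-\infty$ and $+\infty$ are positive multiples of $v_k$ and $v_l$.

In particular, up to time shift, exactly one flow line runs from any
point of $C_{k+1}$ to any point of $C_k$.
\end{theoremABC}
\begin{proof}
Proposition~\ref{prop:heat}, Corollary~\ref{cor:heat}, and
Propositions~\ref{prop:modes} and~\ref{prop:class}. For the last
sentence, the two limits fix $v_k$ and the ray of $v_{k+1}$, and time
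shift acts simply transitively on this ray.
\end{proof}

Thus $\Gamma$ matches Floer cylinders with heat flow lines for every
$\eps$ and every index difference. As $\eps\to0$ this matching is the
adiabatic limit.

\begin{theoremABC}\label{thm:C}
Take metric \textup{(II)} or \textup{(III)} and $v\in P_{k,l}$. Let
$(x^\eps,y^\eps)$ be the Floer cylinder and $u^v$ the heat flow line
with $\Gamma=v$. Then $(x^\eps,y^\eps)\to(u^v,4\norm{u^v}^2\dot u^v)$
uniformly in $(s,t)$ as $\eps\to0$.
\end{theoremABC}
\begin{proof}
Section~\ref{sec:adiabatic}.
\end{proof}

We do not treat other metrics, or the magnetic and time-dependent forces
of~\cite{FW26a}, which couple the Fourier modes differently. The
isomorphism with singular homology in Theorem~\ref{thm:A} is obtained by
computing both sides.

\bigskip\noindent
\textbf{Idea of proof.}
The direction of a heat flow line follows the classical Rayleigh
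quotient flow, see~\cite{HM94}, and the sixth power of its norm solves a
linear equation. This yields the closed formula.

For Floer cylinders we have no formula. We first extend to them the
observation of~\cite{FW22} that the limits of a flow line confine its
Fourier modes. We also find that, in a suitable basis, all its
coefficients are non-negative. Next we show that $\norm x$ is monotone.
This gives compactness, and it implies that along Floer cylinders the
equation is a competitive system in the sense of Hirsch~\cite{Hir82}:
backward in time it preserves the order of the coefficients. Hence no
two cylinders with the same limits are ordered. But two solutions with
the same value of $\Gamma$ are ordered near $+\infty$. This proves
uniqueness and, infinitesimally, regularity. Existence follows by
shooting. That order properties can force transversality is known in
other settings, see for example~\cite{FO88}.

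\section{The Morse-Bott functionals $\Bb$ and $\Aa$}\label{sec:MB}

A dot denotes $\p_t$, a prime denotes $\p_s$, and a superscript $\times$
removes the origin. Let $n_j=\dim E_j$, so $n_0=\nu$. For $j\ge1$ the
operator $\p_t/\omega_j$ is an orthogonal complex structure on $E_j$,
hence $n_j\ge2$.

In terms of $X=\norm q^2$ and the Rayleigh quotient
$\lambda=\norm{\dot q}^2/\norm q^2$,
\begin{equation}\label{eq:polar}
 \Bb=2\lambda X^2+1/X,\qquad\inf_{X>0}\Bb=\tfrac32(4\lambda)^{1/3}.
\end{equation}
This is strictly convex in $X$. It has a critical point in $X$ only if
$\lambda>0$, namely $X^3=1/(4\lambda)$. So the critical manifolds and
values are
\[
 C_k=\Bigl\{q\in E_k\Bigm|\norm q^6=\frac1{4\omega_k^2}\Bigr\},\qquad
 c_k=\tfrac32(2\omega_k)^{2/3},\qquad k\ge1.
\]
The Hessian at $q\in C_k$ is block diagonal. It is positive on $\R q$
and a positive multiple of $\omega_j^2-\omega_k^2$ on $E_j\cap q^\perp$.
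Thus $C_k$ is Morse-Bott, with trivial negative bundle of rank
\[
 \mu_k=n_0+\dots+n_{k-1}.
\]

Completing the square gives
\[
 \Aa(x,y)=\Bb(x)-\frac{\bigl\lVert y-4\norm x^2\dot x\bigr\rVert^2}{8\norm x^2}.
\]
So $q\mapsto(q,4\norm q^2\dot q)$ identifies the critical points and
values of $\Bb$ with those of $\Aa$. On
$E_{[0,K]}^\times\times E_{[0,K]}$, $K\ge k$, the sphere $C_k$ is
Morse-Bott for $\Aa$, with trivial negative bundle of rank
$\mu_k+\dim E_{[0,K]}$. We give $C_k$ the degree $\mu_k$ in both
theories. For the free fall $\mu_k=2k-1$, which is the Conley-Zehnder
index of~\cite{FW21}.

We write $V_K$ for $E_{[0,K]}^\times$ in the case of $\Bb$, and for
$E_{[0,K]}^\times\times E_{[0,K]}$ in the case of $\Aa$. The formulas
below show that all our gradients are tangent to $V_K$.

\section{Gradient equations and flow lines}

\subsection*{Heat flow lines}

The heat equation reads
\[
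 u'=\ddot u-\alpha u,\qquad\alpha=\lambda(u)-\frac1{2\norm u^6}.
\]

\begin{proposition}[Closed formula]\label{prop:heat}
The non-constant heat flow lines are exactly the maps
\begin{equation}\label{eq:formula}
 u^v(s)=\Bigl(3\int_{-\infty}^s\norm{h(\sigma)}^{-12}d\sigma\Bigr)^{1/6}
 \norm{h(s)}\,h(s),\qquad h(s)=\sum_je^{-\omega_j^2s}v_j,
\end{equation}
with $v\in P_{k,l}$ and $k>l\ge1$. Moreover $u^v\in\Mm_{k,l}$, and
$\Gamma(u^v)=v$ for the rates $\kappa_j=\omega_j^2-\omega_l^2$.
\end{proposition}

\begin{proof}
If $u$ is a solution, then $h=\exp(\int_0^s\alpha)\,u$ solves
$h'=\ddot h$. So $h=\sum e^{-\omega_j^2s}v_j$ and
$\lambda(u)=-(\log\norm h)'$. Conversely, a positive $s$-dependent
multiple $u$ of such an $h$ is a solution exactly if the radial part of
the equation holds, which is
\begin{equation}\label{eq:heatradial}
 (\norm u^6)'=3-12\lambda\norm u^6.
\end{equation}

Along a flow line $\lambda$ is bounded, by~\eqref{eq:polar}. If
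$v_j\ne0$, then $\liminf_{s\to-\infty}\lambda\ge\omega_j^2$. So there is
a highest mode $k$. Let $l$ be the lowest. If $k=0$, then $\norm u^6$ is
affine of slope $3$ on $\R$, which is absurd. So $k\ge1$
and~\eqref{eq:heatradial} gives
\[
 \norm u^6=\norm h^{12}\Bigl(c+3\int_{-\infty}^s\norm h^{-12}\Bigr)
\]
for a constant $c$. As $s\to-\infty$ the right side becomes negative if
$c<0$, and the action is unbounded if $c>0$. Thus $c=0$. If $l=0$, then
as $s\to\infty$ we have $\norm u^6\sim3s$ while $\lambda$ decays
exponentially, so $\Bb\to0$. Thus $l\ge1$. Formula~\eqref{eq:formula} is
invariant under positive scaling of $v$, so we may take $\norm{v_l}=1$.
For $k=l$ it gives a critical point.

Conversely, by l'H\^opital's rule $\norm{u^v}^6$ tends to
$1/(4\omega_k^2)$ at $-\infty$ and to $1/(4\omega_l^2)$ at $+\infty$.
The direction $h/\norm h$ tends to $v_k/\norm{v_k}$ and $v_l$,
respectively, and $e^{\kappa_js}h_j/\norm h\to v_j$ as $s\to\infty$.
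\end{proof}

\subsection*{Floer cylinders}

We bring the three Floer equations into the common form
\begin{equation}\label{eq:N}
 w'=\dot z+a\,w,\qquad\eps^2z'=-\dot w+b\,z.
\end{equation}
The scalars $a$ and $b$ are functions of
\[
 r=\norm w,\qquad\rho=\norm z,\qquad T=\inner z{\dot w},
\]
as given in the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccc}
\toprule
 &w&z&a&b\\
\midrule
\text{(I)}&x&y&(8-\rho^2)/(4r^4)&1/(4r^2)\\
\text{(II)}&\norm x^2x&y/4&(\frac32-3\rho^2-2T)/r^2&1\\
\text{(III)}&\norm x\,x&y/(4\norm x)&(r^{-1}-3T)/r^2&1\\
\bottomrule
\end{array}
\end{equation}
Indeed, the partial $L^2$ gradients of $\Aa$ are
\begin{equation}\label{eq:G}
 G_x=-\dot y+\frac{\norm y^2-8}{4\norm x^4}\,x,\qquad
 G_y=\dot x-\frac y{4\norm x^2}.
\end{equation}
In case (I) the equation is $x'=-G_x$, $\eps^2y'=-G_y$. In case (II) it
is $4\norm x^2x'=-G_x$, $\eps^2y'=-4\norm x^2G_y$. Substitution turns
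both into~\eqref{eq:N}.

In case (III) put $\beta=\inner xz$. The formula for the Levi-Civita
connection of a conformally flat metric gives
\[
 \nabla_sz=z'+\norm x^{-2}\bigl(\beta x'-\inner{x'}z\,x\bigr).
\]
The metric is $4\norm x^2\norm{x'}^2+4\eps^2\norm{\nabla_sz}^2$, and
$\Aa=4\norm x\inner z{\dot x}-2\norm z^2+\norm x^{-2}$. Horizontal and
vertical variations yield the Floer equation
\[
 x'=\frac{\dot z}{\norm x}
 +\frac{\beta\dot x-\inner z{\dot x}\,x}{\norm x^3}+\frac x{2\norm x^6},
 \qquad\eps^2\nabla_sz=z-\norm x\,\dot x.
\]
The first equation gives $\inner{x'}z=\beta/(2\norm x^6)$. Hence in the
variables $(w,z)$ this system is~\eqref{eq:N} up to terms containing the
factor $\beta$, and
\begin{equation}\label{eq:beta}
 \beta'=\Bigl(\frac1{\eps^2}+\frac1{2\norm x^6}
 +\frac{2\inner z{\dot x}}{\norm x^3}\Bigr)\beta.
\end{equation}

Let $r_k,\rho_k,a_k,b_k$ be the values of $r,\rho,a,b$ on $C_k$. They
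are positive and independent of $\eps$, and $a_kb_k=\omega_k^2$. The
sequence $r_k$ is decreasing. The sequence $\rho_k$ is non-decreasing:
it equals $2$, $\frac12$, and $(\omega_k/4)^{1/3}$ in the three cases.

\begin{lemma}[Limits of the coefficients]\label{le:limits}
Every non-constant Floer cylinder is bounded in $L^2$ and
solves~\eqref{eq:N}. There are $k>l\ge1$ such that $(r,\rho,T)$ tends to
its value on $C_k$ at $-\infty$ and to its value on $C_l$ at $+\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:PS} in the appendix, the action tends to critical
values $c_k>c_l$ at the two ends, and the $L^2$ distance to $C_k$,
respectively $C_l$, tends to zero. So $r$ and $\rho$ converge. Then $T$
converges because the action does. In case (III) the function $\beta$ is
bounded, and the bracket in~\eqref{eq:beta} tends to
$\eps^{-2}+4\omega_l^2>0$ as $s\to\infty$. So $\beta\equiv0$.
\end{proof}

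\subsection*{Linearization}

Let $u\in\Mm_{k,l}$ take values in $V_k$. As a Morse-Bott gradient flow
line in finite dimensions it converges exponentially. We use the weight
$e^{\delta|s|}$ with $\delta>0$ small. The linearized operator $D_u$ has
target $L^2_\delta(\R,L^2)$. Its domain is
$W^{1,2}_\delta(\R,L^2)\cap L^2_\delta(\R,W^{m,2})$, enlarged by fields
that are constant near the ends and tangent to $C_k$ and $C_l$ there.
Here $m=2$ for the heat equation and $m=1$ for the Floer equation. We
call $u$ \textbf{regular} if $D_u$ is surjective.

\begin{lemma}[Regularity criterion]\label{le:reg}
Suppose that for every $K\ge k$ the bounded solutions of the linearized
equation in $V_K$ form a space of dimension at most $\dim E_{[l,k]}-1$.
Then $u$ is regular, and $D_u$ is Fredholm of index $\dim E_{[l,k]}-1$.
\end{lemma}

\begin{proof}
The derivatives along $u$ of all scalar coefficients vanish on the modes
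$j>K$. So $D_u$ is the direct sum of its parts on the modes $j\le K$ and
$j>K$.

The second part is $\p_s-\p_t^2+\alpha$ for the heat equation. For the
Floer equation, in the variables $(w,z)$, it is
$\p_s-\mathsf A-\mathrm{diag}(a,\eps^{-2}b)$, where
$\mathsf A(w,z)=(\dot z,-\eps^{-2}\dot w)$. The operator $\mathsf A$ is
self-adjoint for $\norm w^2+\eps^2\norm z^2$, with eigenvalues
$\pm\omega_j/\eps$. By Fourier transform in $s$, the operators
$\p_s-\p_t^2$ and $\p_s-\mathsf A$ are invertible on the modes $j>K$,
and the $L^2$ norms of their inverses tend to zero as $K\to\infty$. The
remaining terms, including the one from the weight, are bounded
independently of $K$. So the second part is invertible for large $K$.

The first part is an ordinary differential operator of index
$\mu_k-\mu_l+\dim C_k=\dim E_{[l,k]}-1$. Its kernel consists of bounded
solutions, so by the hypothesis its cokernel vanishes.
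\end{proof}

\begin{corollary}\label{cor:heat}
All non-constant heat flow lines are regular, and $\Gamma$ is a
diffeomorphism.
\end{corollary}

\begin{proof}
By the proof of Proposition~\ref{prop:heat}, the stable manifold of
$C_l$ in $V_K$ is the open subset $\{q_l\ne0\}$ of $E_{[l,K]}$. The
unstable manifold of $C_k$ is the smooth radial graph $v\mapsto u^v(0)$
over the unit vectors $v\in E_{[0,k]}$ with $v_k\ne0$. Their tangent
spaces meet in a hyperplane of $E_{[l,k]}$, so Lemma~\ref{le:reg}
applies. Finally $v\mapsto u^v(0)$ is a smooth inverse of
$\Gamma(u)=u(0)/\norm{u_l(0)}$.
\end{proof}

\section{Fourier modes and a priori bounds}

\subsection*{Positivity of the modes}

Write $z_j=\dot\zeta_j/\omega_j$ with $\zeta_j\in E_j$ for $j\ge1$, and
put $\zeta_0=z_0$. Then $\norm{\zeta_j}=\norm{z_j}$ and
$T=\sum\omega_j\inner{w_j}{\zeta_j}$. Along a solution of~\eqref{eq:N}
and for any $e\in E_j$, the pair
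$(f,g)=(\inner{w_j}e,\inner{\zeta_j}e)$ solves
\begin{equation}\label{eq:L}
 f'=a(s)f-\omega_jg,\qquad\eps^2g'=b(s)g-\omega_jf.
\end{equation}

\begin{lemma}\label{le:planar}
Let $a,b$ be continuous on $(s_-,\infty)$ with limits $a_l,b_l$ at
$+\infty$. The solutions of~\eqref{eq:L} that are bounded near $+\infty$
form a space of dimension at most one. If $(f,g)\ne0$ is such a
solution, then $fg>0$ everywhere and $j\ge l$. If moreover
$s_-=-\infty$, the solution is bounded on $\R$, and $(a,b)\to(a_k,b_k)$
at $-\infty$, then $j\le k$.
\end{lemma}

\begin{proof}
The quadrant $\{f\ge0\ge g\}$ is forward invariant, and
\[
 (f-\eps^2g)'=(a+\omega_j)f-(b+\omega_j)g.
\]
Since $a_l,b_l>0$, a non-zero solution that meets this quadrant, or its
negative, grows exponentially. Hence $fg>0$ for every non-zero solution
bounded near $+\infty$. Two independent such solutions would have a
non-zero combination with $f=0$ at some time, which proves the dimension
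bound.

Assume $f,g>0$. Near an end where $(a,b)\to(a_m,b_m)$, the function
$H=b_mf+\eps^2\omega_mg$ satisfies, because $a_mb_m=\omega_m^2$,
\[
 H'=(\omega_m-\omega_j)(\omega_mf+b_mg)+o(1)H.
\]
So $H$ is unbounded at $+\infty$ if $j<l$, and at $-\infty$ if $j>k$.
\end{proof}

Lemmas~\ref{le:limits} and~\ref{le:planar} give the following.

\begin{proposition}[Fourier modes of Floer cylinders]\label{prop:modes}
A non-constant Floer cylinder, with $k>l$ as in Lemma~\ref{le:limits},
has only the modes $l\le j\le k$. There are constant unit vectors
$e_j\in E_j$ such that
\begin{equation}\label{eq:positive}
 w_j=f_j(s)e_j,\qquad\zeta_j=g_j(s)e_j,
\end{equation}
where for each $j$ either $f_j,g_j>0$ everywhere or
$f_j\equiv g_j\equiv0$. Since it approaches $C_k$ and $C_l$ at its ends,
$w$ converges to $r_ke_k$ and $r_le_l$. So the cylinder belongs to
$\Mm_{k,l}$.
\end{proposition}

\subsection*{Monotonicity of the norm}

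Fix $k\ge l\ge1$. Let $\Sigma$ be the set of points of
$E_{[l,k]}^\times\times E_{[l,k]}$ whose forward orbit
under~\eqref{eq:N} converges to $C_l$. By Lemma~\ref{le:planar} every
orbit in $\Sigma$ has the form~\eqref{eq:positive}, with $f_l,g_l>0$. In
particular $\inner wz=0$, so the orbit solves the Floer equation in case
(III) too.

Along such an orbit put
\[
 F=\frac T{r\rho}\in(0,\omega_k],\qquad R=\frac{rF}b.
\]
The unit vectors $\hat w=w/r$ and $\hat z=z/\rho$ satisfy
$\hat w'=\frac\rho r(\p_t\hat z+F\hat w)$ and
$\eps^2\hat z'=-\frac r\rho(\p_t\hat w-F\hat z)$. Since
$F=\inner{\hat z}{\p_t\hat w}$, we get
\begin{equation}\label{eq:F}
 F'=-\frac r\rho\norm{\hat w'}^2-\frac{\eps^2\rho}r\norm{\hat z'}^2\le0.
\end{equation}
The norms satisfy
\begin{equation}\label{eq:radial}
 r'=ar-\rho F=\gamma(r)(1-\Phi),\qquad\eps^2\rho'=b\,(\rho-R),
\end{equation}
where in the cases (I), (II), (III), respectively,
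\[
 \gamma=\frac2{r^3},\ \frac3{2r},\ \frac1{r^2},\qquad
 \Phi=\frac{\rho(\rho+R)}8,\quad2\rho(\rho+R),\quad\frac{4\rho R^2}F.
\]
On $C_m$ we have $F=\omega_m$, $R=\rho=\rho_m$, and $\Phi=1$. The
formulas show two monotonicity properties.
\begin{itemize}
\item[(M1)] As a function of $(r,\rho,F)$, the quantity $\Phi$ has
 positive partial derivatives. So does $R$ as a function of $(r,F)$.
\item[(M2)] As a function of $(R,\rho,F)$, the quantity $\Phi$ is
 strictly increasing in $R$ and $\rho$, and non-increasing in $F$.
\end{itemize}

\begin{proposition}[Three types of orbits]\label{prop:types}
A maximal orbit $(s_-,\infty)\to\Sigma$ is of exactly one of the
following types.
\begin{itemize}
\item[$(+)$] $r'<0$ at some time.
\item[$(-)$] $r<r_k$ at some time.
\item[$(0)$] $s_-=-\infty$ and the orbit is a Floer cylinder.
\end{itemize}
Along orbits of type $(0)$,
\begin{equation}\label{eq:bounds}
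 r'\ge0,\qquad r_k\le r\le r_l,\qquad\rho\le\rho_k,\qquad a>0.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{If $\Phi(s_0)>1$, then $\Phi\ge\Phi(s_0)$ on
$(s_-,s_0]$.}

Let $s_1\in[s_0,\infty]$ be the first time with $\rho\le R$; at
$+\infty$ equality holds. If $s_1>s_0$, then $\rho$ increases on
$[s_0,s_1]$, so
\[
 R(s_1)=\rho(s_1)>\rho(s_0)>R(s_0).
\]
By (M2) and~\eqref{eq:F} we have $\Phi(s_1)\ge\Phi(s_0)>1$ in either
case. In particular $s_1<\infty$.

Let $(s_2,s_1]$ be the maximal interval ending at $s_1$ on which
$\Phi>1$. There $r$ and $F$ are non-increasing, hence so is $R$.
Therefore $(\rho-R)'\ge\eps^{-2}b(\rho-R)$. Since $\rho-R\le0$ at $s_1$,
the same holds on $(s_2,s_1]$. So $\rho$ is non-increasing there, and by
(M1) so is $\Phi$. Hence $\Phi\ge\Phi(s_1)$ on this interval, which
forces $s_2=s_-$.

\smallskip\noindent
\textbf{Step 2.} \emph{If $\Phi\le1$ on $[s_0,\infty)$, then
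$\rho\le\rho_k$ there.}

Otherwise, since $\rho\to\rho_l\le\rho_k$, there is a time in
$[s_0,\infty)$ with $\rho>\rho_k$ and $\rho'\le0$. At that time
$R\ge\rho>\rho_k$ and $F\le\omega_k$. So $\Phi>1$ by (M2), a
contradiction.

\smallskip\noindent
\textbf{Step 3.} \emph{The types exclude each other.}

On an orbit of type $(+)$ the set $\{\Phi>1\}$ is an interval
$(s_-,s_*)$, by Step~1. If $s_*=\infty$, then $r\ge r_l\ge r_k$.
Otherwise $r$ is minimal at $s_*$. There $\Phi=1$ and $F\le\omega_k$,
and $\rho\le\rho_k$ by Step~2. So $r(s_*)\ge r_k$ by (M1). Thus the
orbit is not of type $(-)$.

On a Floer cylinder $\Phi\to1$ at $-\infty$, so by Step~1 it is not of
type $(+)$. Hence $r$ is non-decreasing, starting from some $r_m$ with
$m\le k$. So it is not of type $(-)$ either.

\smallskip\noindent
\textbf{Step 4.} \emph{Every orbit has a type.}

An orbit of neither type $(+)$ nor type $(-)$ has $r'\ge0$ and
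$r_k\le r\le r_l$. It has $\rho\le\rho_k$ by Step~2, and
$ar=r'+\rho F>0$. So it satisfies~\eqref{eq:bounds} and stays in a
compact subset of the domain. It is therefore defined on $\R$, with
action bounded above and at least $c_l$.
\end{proof}

\section{Classification of the Floer cylinders}

Fix $k>l\ge1$. Inequalities between vectors are meant componentwise.

\subsection*{Coordinates on the stable manifold}

For $j\ge l$ the limit of~\eqref{eq:L} at $C_l$ has the matrix
\[
 A_j=\begin{pmatrix}a_l&-\omega_j\\-\eps^{-2}\omega_j&\eps^{-2}b_l\end{pmatrix}.
\]
It has one positive eigenvalue and the eigenvalue $-\kappa_j$, where
$\kappa_j\ge0$ is determined by
\begin{equation}\label{eq:kappa}
 (a_l+\kappa_j)(b_l+\eps^2\kappa_j)=\omega_j^2.
\end{equation}
These are the rates in~\eqref{eq:Gamma}; note that $\kappa_l=0$. An
eigenvector for $-\kappa_j$ is $\chi_j=(1,(a_l+\kappa_j)/\omega_j)>0$.
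The matrices $e^{-\sigma(A_j+\kappa_j)}$, $\sigma>0$, are uniformly
bounded and have positive entries.

Let $Q_m$ be the linearization of~\eqref{eq:radial}, with
$F\equiv\omega_m$, at $(r_m,\rho_m)$. By (M1) its sign pattern is
$\left(\begin{smallmatrix}-&-\\-&+\end{smallmatrix}\right)$. So it has
one eigenvalue of each sign, and the negative one has positive left and
right eigenvectors.

Consider the point of $C_l$ with $w=r_le$. The linearization
of~\eqref{eq:N} there is $Q_l$ on the components along $e$, and $A_j$ on
the components along each direction in $E_j\cap e^\perp$. So $C_l$ is a
normally hyperbolic manifold of equilibria. By the stable manifold
theorem, $\Sigma$ is a smooth manifold of dimension $\dim E_{[l,k]}$.
Moreover a forward orbit minus its limit depends smoothly on the initial
point, in a sup norm with small exponential weight. At points of $C_l$
the projection $dw\colon T\Sigma\to E_{[l,k]}$ is an isomorphism.

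\begin{lemma}[Ordered coordinates]\label{le:chart}
Formula~\eqref{eq:Gamma} defines a smooth map
$\Gamma\colon\Sigma\to\{v\in E_{[l,k]}\mid\norm{v_l}=1\}$. Flowing for
time $\sigma$ multiplies $v_j$ by $e^{-\kappa_j\sigma}$. There are
smooth positive functions $\phi_j,\psi_j$ on $\Sigma$ with
\begin{equation}\label{eq:phipsi}
 w_j=r_l\phi_jv_j,\qquad\zeta_j=r_l\psi_jv_j,\qquad v=\Gamma(w,z).
\end{equation}
For some $\delta_0>0$ the map $(\Gamma,r)$ is a diffeomorphism from a
neighborhood $U$ of $C_l$ in $\Sigma$ onto
$\{\norm{v-v_l}<2\delta_0\}\times\{|r-r_l|<2\delta_0\}$. In these
coordinates $\p_r\phi_j>0$ and $\p_r\psi_j>0$ on $U$.
\end{lemma}

\begin{proof}
Along a forward orbit put
$B(s)=\mathrm{diag}\bigl(a-a_l,\eps^{-2}(b-b_l)\bigr)$. As an element of
$L^1([0,\infty))$ it depends smoothly on the initial point. As in
Levinson's method of asymptotic integration~\cite[Ch.~3]{CL55}, consider
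the Volterra equation
\begin{equation}\label{eq:Volterra}
 Y_j(s)=\chi_j-\int_s^\infty
 e^{-(\sigma-s)(A_j+\kappa_j)}B(\sigma)Y_j(\sigma)\,d\sigma.
\end{equation}
The $m$-th term of its iteration series is bounded by
$C^{m+1}\norm B_{L^1}^m/m!$. So it has a bounded solution that depends
smoothly on $B$ and tends to $\chi_j$. The function $e^{-\kappa_js}Y_j$
solves~\eqref{eq:L}. By Lemma~\ref{le:planar} it is positive and spans
the solutions bounded near $+\infty$. Hence the limits
in~\eqref{eq:Gamma} exist, and~\eqref{eq:phipsi} holds with
$(\phi_j,\psi_j)=Y_j(0)$. In particular $\Gamma$ is smooth and
$v_l=w_l/\norm{w_l}$. The time shift rule follows from~\eqref{eq:Gamma}.

At a point of $C_l$ we have $dv_j=dw_j/r_l$ for $j>l$, while $dv_l$ and
$dr$ together determine $dw_l$. So $d(\Gamma,r)$ is invertible there.
Since $(\Gamma,r)$ is injective on the compact set $C_l$, it is a chart
near $C_l$.

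On $C_l$ the vector $\p_r$ is a positive stable eigenvector of $Q_l$.
The linearized flow multiplies it by positive numbers. In this direction
$r$, $\rho$, and $T$ increase. By~\eqref{eq:table} and $a_l>0$, the
first entry of $\p_rB(\sigma)$ is therefore negative, and the second is
non-positive. Differentiating~\eqref{eq:Volterra} at $B=0$ gives
\[
 \p_rY_j(0)=-\int_0^\infty
 e^{-\sigma(A_j+\kappa_j)}\,\p_rB(\sigma)\,\chi_j\,d\sigma>0.
\]
By continuity this persists on $U$ if $\delta_0$ is small.
\end{proof}

\subsection*{Floer cylinders are not ordered}

Fix unit vectors $e_l,\dots,e_k$. The points of the
form~\eqref{eq:positive}, with arbitrary real coordinates $(f,g)$ and
$f\ne0$, form an invariant set of~\eqref{eq:N}.

\begin{lemma}\label{le:unordered}
Let $u\in\Mm_{k,l}$ lie in this set. Let $\xi=(\Delta f,\Delta g)$ be
either $\tilde u-u$ for another $\tilde u\in\Mm_{k,l}$ with the same
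$e_j$, or a bounded solution of the linearized equation in the
coordinates $(f,g)$. Then it is impossible that $\xi(0)\ge0$ and
$\Delta f_k(0)>0$.
\end{lemma}

\begin{proof}
On the convex set $\{f,g\ge0,\ f\ne0\}$ the functions $r=|f|$,
$\rho^2=|g|^2$, and $T=\sum\omega_jf_jg_j$ have non-negative partial
derivatives. Write $a=\mathsf N/\mathsf D$ with numerator and
denominator as in~\eqref{eq:table}. Then $\mathsf N$, $-\mathsf D$, and
$b$ have non-positive partial derivatives on this set. We have
\[
 \tilde a-a=\frac{(\tilde{\mathsf N}-\mathsf N)
 -a\,(\tilde{\mathsf D}-\mathsf D)}{\tilde{\mathsf D}},
\]
and $a>0$ by~\eqref{eq:bounds}. Integrate the derivatives along the
segment from $u(s)$ to $\tilde u(s)$. This writes $\tilde a-a$ and
$\tilde b-b$ as linear combinations of the components of $\xi$ with
continuous non-positive coefficients. Now
\begin{align*}
 \Delta f_j'&=\tilde a\,\Delta f_j-\omega_j\Delta g_j+(\tilde a-a)f_j,\\
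 \eps^2\Delta g_j'&=\tilde b\,\Delta g_j-\omega_j\Delta f_j+(\tilde b-b)g_j.
\end{align*}
So $\xi'=L(s)\xi$, where all off-diagonal entries of $L(s)$ are
non-positive. The same formulas with $\tilde u=u$ give the Jacobian, so
this holds for the linearized equation as well. In both cases $L(s)$
tends, as $s\to-\infty$, to the Jacobian at the limit point of $u$. The
diagonal $(f_k,g_k)$-block of that Jacobian is $Q_k$.

Suppose $\xi(0)\ge0$ and $\Delta f_k(0)>0$. By the signs of $L$, both
inequalities persist for all $s\le0$. Let $\ell>0$ be a left eigenvector
of $Q_k$ for its eigenvalue $-\theta<0$, and put
$H=\ell\cdot(\Delta f_k,\Delta g_k)>0$. The other modes contribute
non-positive terms to $H'$. So $H'\le-\frac\theta2H$ near $-\infty$.
Thus $H$ is unbounded, a contradiction.
\end{proof}

\begin{proposition}\label{prop:class}
All Floer cylinders in $\Mm_{k,l}$ are regular, and
$\Gamma\colon\Mm_{k,l}\to P_{k,l}$ is a diffeomorphism.
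\end{proposition}

\begin{proof}
By Proposition~\ref{prop:modes}, evaluation at $s=0$ identifies
$\Mm_{k,l}$ with the points of $\Sigma$ of type $(0)$ with $v_k\ne0$.

\smallskip\noindent
\textbf{Injectivity.} Let two distinct cylinders have the same value of
$\Gamma$. After a common time shift both start in $U$, where they differ
only in the coordinate $r$. By Lemma~\ref{le:chart} they are ordered at
time $0$, strictly in $f_k$. This contradicts Lemma~\ref{le:unordered}.

\smallskip\noindent
\textbf{Surjectivity.} Fix a unit vector $v_l\in E_l$. The two points of
$U$ with coordinates $(v_l,r_l\pm\delta_0)$ have only the mode $l$. The
upper one is of type $(+)$, since $r$ has to decrease to $r_l$. Apply
Proposition~\ref{prop:types} with $k$ replaced by $l$ to the lower one.
It shows that this point is not of type $(+)$ or $(0)$. These two types
do not refer to $k$, so the point is of type $(-)$ for our $k$ as well.

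The types $(+)$ and $(-)$ define disjoint open subsets of $\Sigma$. For
$v\in P_{k,l}$ close to $v_l$, the segment
$\{v\}\times[r_l-\delta_0,r_l+\delta_0]$ has one end in each of them.
Being connected, it contains a point of type $(0)$. So $v$ is a value of
$\Gamma$ on $\Mm_{k,l}$. The image is invariant under time shift, and
time shift moves any $v\in P_{k,l}$ arbitrarily close to $v_l$.

\smallskip\noindent
\textbf{Regularity.} After a time shift assume $u(0)\in U$. Let $\xi$ be
a bounded solution of the linearized Floer equation in $V_K$. In case
(III) the linearization of~\eqref{eq:beta} shows that
$d\beta(\xi)\equiv0$. So in all cases $\xi$ solves the linearization
of~\eqref{eq:N}. Its modes outside $[l,k]$ solve~\eqref{eq:L}, and
vanish by Lemma~\ref{le:planar}. Being bounded near $+\infty$, it is
then tangent to $\Sigma$.

By Lemmas~\ref{le:chart} and~\ref{le:unordered}, the vector
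$\p_r\in T_{u(0)}\Sigma$ is not the initial value of a bounded solution.
So the bounded solutions form a space of dimension at most
$\dim\Sigma-1$, and Lemma~\ref{le:reg} applies. Hence $\Mm_{k,l}$ is a
hypersurface of $\Sigma$, transverse to $\p_r$ in $U$. The bijection
$\Gamma$ is therefore a local diffeomorphism.
\end{proof}

\section{The adiabatic limit}\label{sec:adiabatic}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Here $b=1$ and $a_l=\omega_l^2$. By~\eqref{eq:kappa} we have
$\kappa_j\to\omega_j^2-\omega_l^2$ as $\eps\to0$. All constants below
are independent of small $\eps$.

\smallskip\noindent
\textbf{Step 1.} \emph{Local limits are heat flow lines.}

By~\eqref{eq:bounds} the cylinders stay in a compact set $\mathcal K$
independent of $\eps$. So $a$ and $w'$ are uniformly bounded. Since $z$
is bounded, the second equation in~\eqref{eq:N} gives
\begin{equation}\label{eq:slow}
 z(s)=\int_0^\infty e^{-\sigma}\dot w(s+\eps^2\sigma)\,d\sigma
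 =\dot w(s)+O(\eps^2).
\end{equation}
By the Arzel\`a-Ascoli theorem, any sequence of time shifted cylinders
with $\eps\to0$ has a locally uniformly convergent subsequence. The
limit solves $w'=\dot z+aw$ with $z=\dot w$. This says that
$y=4\norm x^2\dot x$ and that $x$ solves the heat equation. Its action
lies in $[c_l,c_k]$.

\smallskip\noindent
\textbf{Step 2.} \emph{Ratios of modes.}

For $j$ with $v_j\ne0$ put $\pi_j=\omega_jg_j/f_j>0$. Then
\[
 f_j'/f_j=a-\pi_j,\qquad
 \eps^2\pi_j'=\eps^2\pi_j^2+(1-\eps^2a)\pi_j-\omega_j^2,
\]
and $\pi_j\to\pi_j^+=a_l+\kappa_j$ as $s\to\infty$. The difference
$d_j=\pi_j-\pi_j^+$ solves
\[
 \eps^2d_j'=\bigl(1+\eps^2(\pi_j+\pi_j^+-a)\bigr)d_j-\eps^2\pi_j^+(a-a_l).
\]
The coefficient of $d_j$ is at least $\frac12$ for small $\eps$, so
\[
 |d_j(s)|\le C\int_s^\infty e^{-(\sigma-s)/(2\eps^2)}|a(\sigma)-a_l|\,d\sigma.
\]
Hence $|d_j|\le C\eps^2$. Integrating
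$(\log(f_j/f_l))'=-\kappa_j-d_j+d_l$ from $s$ to $\infty$ gives
\begin{equation}\label{eq:ratio}
 \Bigl|\log\frac{f_j(s)}{f_l(s)}+\kappa_js-\log\norm{v_j}\Bigr|
 \le C\eps^2\int_s^\infty|a-a_l|.
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{The integral $\int_0^\infty|a-a_l|$ is uniformly
bounded.}

Fix $c\in(c_l,c_{l+1})$ and let $s_\eps$ be the time at which $\Aa=c$.
The only critical points in $\mathcal K\cap\{c_l\le\Aa\le c\}$ are those
of the Morse-Bott manifold $C_l$. So on this compact set
\[
 \Aa-c_l\le C\operatorname{dist}(\cdot,C_l)^2\le C'|d\Aa|^2,
\]
where $|d\Aa|$ is measured in the metric with $\eps=1$. For $\eps\le1$
we have $-\Aa'\ge|d\Aa|^2$ along the cylinder. Therefore $\Aa-c_l$ and
$\int_s^\infty\operatorname{dist}(u,C_l)^2$ decay exponentially in
$s-s_\eps\ge0$, with uniform constants. The Cauchy-Schwarz inequality on
unit intervals gives $\int_{s_\eps}^\infty|a-a_l|\le C$.

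It remains to bound $s_\eps$ from above. Suppose $s_\eps\to+\infty$
along a sequence $\eps\to0$. By~\eqref{eq:ratio} we get
$f_j(s_\eps)\to0$ for all $j>l$. Step~1 then produces a heat flow line
through a point of $E_l$ of action $c$. By Proposition~\ref{prop:heat}
there is none.

\smallskip\noindent
\textbf{Step 4.} \emph{Convergence.}

By~\eqref{eq:ratio} and Step~3, the direction of $x^\eps(0)$ tends to
$v/\norm v$. The only heat flow line with this direction at time $0$ is
$u^v$. So Step~1 gives locally uniform convergence.

For small $\eps$ and non-vanishing modes $i<j$ we have $\pi_i<\pi_j$, so
$f_j/f_i$ decreases. Also $r$ is non-decreasing. Hence for $s\ge S$,
\[
 \norm{w(s)-r_le_l}\le C\Bigl(r_l-r(S)+\sum_{j>l}\frac{f_j(S)}{f_l(S)}\Bigr).
\]
As $\eps\to0$ the right side tends to its value for $u^v$, which is
small for large $S$. The same argument with $r-r_k$ and $f_j/f_k$
applies for $s\le-S$. So $w$ converges uniformly on $\R$, and
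by~\eqref{eq:slow} so does $z$.
\end{proof}

\section{The cascade complexes and the main theorem}

On each sphere $C_k$ choose any height function, with minimum $m_k$ and
maximum $M_k$. These points generate the cascade complex~\cite{Fra04}.
Their degrees are
\[
 |m_k|=\mu_k,\qquad|M_k|=\mu_k+n_k-1=\mu_{k+1}-1.
\]

By Theorem~\ref{thm:B} all moduli spaces are regular. Up to scaling, the
evaluation map $\Mm_{k,l}\to C_k\times C_l$ is
$v\mapsto(v_k/\norm{v_k},v_l)$, which is a submersion. So all spaces of
cascades are cut out transversally.

All flow lines between $C_1,\dots,C_K$ lie in a compact subset of $V_K$.
For Floer cylinders this is~\eqref{eq:bounds}. For heat flow lines it
follows from~\eqref{eq:heatradial} and
$\omega_1^2\le\lambda\le\omega_K^2$. On $V_K$ either equation is the
gradient flow of a Morse-Bott function with trivial negative bundles.
Compactness up to breaking and orientations are therefore those of the
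finite dimensional theory; for integer coefficients see~\cite{BH13}. The
boundary operator $\p$ is the signed count of cascades between
generators of degree difference one.

\begin{proposition}[Cascade complexes]\label{prop:complex}
For the heat equation and for each Floer equation, after replacing some
generators by their negatives,
\[
 \p m_1=0,\qquad\p m_{k+1}=M_k,\qquad\p M_k=0\qquad(k\ge1).
\]
Hence all these complexes are isomorphic, by maps preserving degree and
action. Their homology is $\Z$, generated by $m_1$ in degree $\nu$.
\end{proposition}

\begin{proof}
Since $n_k\ge2$, the degrees of $m_1,M_1,m_2,M_2,\dots$ are strictly
increasing. So degree difference one occurs only for the pairs
$(m_{k+1},M_k)$, and for $(M_k,m_k)$ when $C_k$ is a circle.

In the second case the cascades are the two arcs of the circle. They
have opposite signs, because the negative bundle is orientable.

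In the first case the unstable manifold of $m_{k+1}$ in $C_{k+1}$ and
the stable manifold of $M_k$ in $C_k$ are points, and no critical value
lies between $c_k$ and $c_{k+1}$. So a cascade is a single flow line
from $m_{k+1}$ to $M_k$. By Theorem~\ref{thm:B} there is exactly one.
Thus $\p m_{k+1}=\pm M_k$, and we absorb the sign into $m_{k+1}$.
\end{proof}

\begin{proposition}[The Conley pair]\label{prop:pair}
The group $\mathrm H_*(W^{1,2}_\times,\{\Bb<c_1\};\Z)$ is $\Z$ in degree
$\nu$ and zero otherwise.
\end{proposition}

\begin{proof}
By~\eqref{eq:polar}, radial projection maps the open set $\{\Bb<c_1\}$
onto $\Lambda=\{\norm q=1,\ \lambda(q)<\omega_1^2\}$, and its fibers are
intervals. A partition of unity gives a section, so the projection is a
homotopy equivalence. Every $q\in\Lambda$ has $q_0\ne0$, and scaling
$q-q_0$ down to zero does not increase $\lambda$. So $\Lambda$
deformation retracts onto the unit sphere $S^{\nu-1}$ of $E_0$, which is
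empty if $\nu=0$. Since $W^{1,2}_\times$ is contractible, the exact
sequence of the pair gives the claim.
\end{proof}

\begin{remark}[Dividing by the sign]
The loops $q$ and $-q$ describe the same physical motion, and they are
identified in~\cite{FW26a}. In the quotient $C_k$ becomes
$\R P^{n_k-1}$. The standard Morse functions on these projective spaces
give one generator in each degree $\ge\nu$. Consecutive generators are
joined by exactly two cascades. Within one projective space this is
classical, and between two of them it follows from Theorem~\ref{thm:B}.
So both homologies of the quotient, with $\Z_2$ coefficients, are $\Z_2$
in every degree $\ge\nu$.
\end{remark}

\appendix
\section{The Palais-Smale condition at positive levels}

\begin{lemma}\label{le:PS}
At each end of a Floer cylinder the action tends to some critical value
$c_m$, and the $L^2$ distance to $C_m$ tends to zero.
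\end{lemma}

\begin{proof}
Consider a sequence of smooth pairs $(x,y)$ along which $\Aa\to c>0$ and
the norm of $d\Aa$, in the chosen metric, tends to zero. We claim that a
subsequence converges in $W^{1,2}$ to a critical point. Put
$X=\norm x^2$, $p=\norm y/(2\norm x)$, and $S=\inner y{\dot x}$.
By~\eqref{eq:G},
\begin{equation}\label{eq:PS}
 \Aa=S-\frac{p^2}2+\frac1X=\frac{p^2}2+\frac1X+\inner{G_y}y,\qquad
 \inner{G_x}x=\Aa+\frac{3p^2}2-\frac3X.
\end{equation}

In cases (II) and (III), vertical variations give
$\sqrt X\norm{G_y}\to0$. So $\inner{G_y}y=o(p)$, and~\eqref{eq:PS}
bounds $p$ and $1/X$. The horizontal lift of a vector $\xi$ has fiber
component zero in case (II), and of norm $O(p\norm\xi)$ in case (III).
So horizontal variations give $\norm{G_x}=o(\sqrt X)$. If $X\to\infty$
along a subsequence, then~\eqref{eq:G} gives $\norm{\dot y}=o(\sqrt X)$
and $\norm{\dot x}=O(1/\sqrt X)$.

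In case (I) we have $G_x,G_y\to0$. If $X\to\infty$ along a subsequence,
then the last identity in~\eqref{eq:PS} gives $p^2=o(\sqrt X)$,
and~\eqref{eq:G} gives $\dot x,\dot y\to0$.

So in all cases $X\to\infty$ would imply
$|S|\le\norm{\dot x}\norm{\dot y}/\omega_1\to0$. This contradicts
$S+1/X\ge\Aa\to c>0$. Hence $X$ is bounded. Now~\eqref{eq:PS} bounds $p$
and $1/X$ in case (I) as well, and in all cases $G_x,G_y\to0$.
By~\eqref{eq:G} the sequence is bounded in $W^{1,2}$. A subsequence
converges in $L^2$, and then by~\eqref{eq:G} in $W^{1,2}$, to a critical
point. This proves the claim.

Along a Floer cylinder $u$ the action is monotone with positive finite
limits, so the energy is finite. Let $s_i$ be any sequence tending to
one end. The energy of $u$ on $[s_i,s_i+1]$ tends to zero, and hence so
does its length there. Choose $\sigma_i\in[s_i,s_i+1]$ at which the norm
of $d\Aa$ tends to zero. By the claim the limiting action is some $c_m$,
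and a subsequence of $u(\sigma_i)$ converges to a point of $C_m$. On an
$L^2$ neighborhood of $C_m$ each of our metrics is uniformly equivalent
to the $L^2$ metric. So along this subsequence the $L^2$ distance from
$u(s_i)$ to $C_m$ tends to zero. Since $s_i$ was arbitrary, the lemma
follows.
\end{proof}

\begin{thebibliography}{BOV21}

\bibitem[AFS19]{AFS19}
P.~Albers, U.~Frauenfelder, and F.~Schlenk.
A compactness result for non-local unregularized gradient flow lines.
\emph{J. Fixed Point Theory Appl.} 21, 2019. arXiv:1802.07445.

\bibitem[BH13]{BH13}
A.~Banyaga and D.~E. Hurtubise.
Cascades and perturbed Morse-Bott functions.
\emph{Algebr. Geom. Topol.} 13:237--275, 2013.

\bibitem[BOV21]{BOV21}
V.~Barutello, R.~Ortega, and G.~Verzini.
Regularized variational principles for the perturbed Kepler problem.
\emph{Adv. Math.} 383, Paper No.~107694, 2021.

\bibitem[CL55]{CL55}
E.~A. Coddington and N.~Levinson.
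\emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.

\bibitem[FO88]{FO88}
G.~Fusco and W.~M. Oliva.
Jacobi matrices and transversality.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 109:231--243, 1988.

\bibitem[Fra04]{Fra04}
U.~Frauenfelder.
The Arnold-Givental conjecture and moment Floer homology.
\emph{Int. Math. Res. Not.} 2004(42):2179--2269.

\bibitem[FW21]{FW21}
U.~Frauenfelder and J.~Weber.
The regularized free fall I -- Index computations.
arXiv:2102.01688, 2021.

\bibitem[FW22]{FW22}
U.~Frauenfelder and J.~Weber.
The regularized free fall II -- Homology computation via heat flow.
\emph{Topol. Methods Nonlinear Anal.} 60(1):343--361, 2022.
arXiv:2107.12175.

\bibitem[FW26a]{FW26a}
U.~Frauenfelder and J.~Weber.
Towards a Floer theory for Mars I -- Twisted Zeeman systems.
arXiv:2606.01749, 2026.

\bibitem[FW26b]{FW26b}
U.~Frauenfelder and J.~Weber.
Towards a Floer theory for Mars II -- Floer Hessian field almost extends.
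arXiv:2606.15511, 2026.

\bibitem[Hir82]{Hir82}
M.~W. Hirsch.
Systems of differential equations which are competitive or cooperative.
I: Limit sets.
\emph{SIAM J. Math. Anal.} 13:167--179, 1982.

\bibitem[HM94]{HM94}
U.~Helmke and J.~B. Moore.
\emph{Optimization and Dynamical Systems}. Springer, 1994.

\bibitem[SW06]{SW06}
D.~A. Salamon and J.~Weber.
Floer homology and the heat flow.
\emph{Geom. Funct. Anal.} 16:1050--1138, 2006.

\end{thebibliography}
\end{document}
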